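\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}

\title[Inversion of adjunction without the klt assumption]{Inversion of adjunction for quotient singularities without the klt assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the precise inversion of adjunction formula for every normal Cartier divisor on an $N$-dimensional quotient singularity whose group has order with no prime factor less than $2N/3$. The divisor need not be klt, and the formula can fail for each odd prime below this bound. For complete intersections in quotient singularities, we replace the klt assumption of Nakamura and Shibata by a weaker condition on the log canonical centers.
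\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Minimal log discrepancies measure the singularities that occur in the minimal model program. The PIA (precise inversion of adjunction) conjecture describes how they behave under restriction to a divisor. We work over an algebraically closed field $k$ of characteristic zero.

\begin{conj}[PIA conjecture, {\cite[17.3]{92}}]\label{conj}
Let $(X,\fa)$ be a log pair, $D$ a normal Cartier prime divisor not contained in the cosupport of $\fa$, and $x\in D$ a closed point. Then
\[
\mld_x\bigl(X,\fa\cO_X(-D)\bigr)=\mld_x(D,\fa\cO_D).\tag{PIA}
\]
\end{conj}

The formula holds on smooth varieties \cite{EMY03} and on normal local complete intersections \cite{EM04}. Nakamura and Shibata \cite{NS22,NS25} proved it when $X$ is a complete intersection in a quotient singularity and both $X$ and $D$ are klt. They deduced the lower semi-continuity of minimal log discrepancies on such $X$. The subsequent results are as follows.
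\begin{itemize}
\item The formula extends to semi-invariant equations \cite{NS26a}, and it holds in dimension four \cite{NS26d}.
\item It fails in every dimension at least five, for divisors $D$ that are not klt. Lower semi-continuity in families fails as well \cite{NS26b}.
\item The failure is related to virtually free actions. These are characterized by arc spaces in \cite{NS26c}, where lower semi-continuity is proved on all hyperquotient singularities.
\item For dlt pairs, the formula follows from the lower semi-continuity conjecture \cite{GNS26}. Proofs of that conjecture have been announced in \cite{Lan26,Liu26}.
\end{itemize}
This leaves the question of when the formula holds for a divisor that is not klt. We show that, on a quotient singularity, a failure requires a small prime in the order of the group.

If $Y$ has a quotient singularity at $x$, then \'etale locally it is the quotient of a smooth germ by a finite group $G$ without pseudo-reflections. We write $p(Y,x)$ for the least prime factor of $|G|$, with $p(Y,x)=\infty$ if $G$ is trivial.

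\begin{thm}[$=$ Theorem \ref{thm:main}(2) and Example \ref{eg}]\label{thm:A}
In Conjecture \ref{conj}, suppose that $X$ has a quotient singularity at $x$ and that
\[
p(X,x)\ge \tfrac23\dim X.
\]
Then \textup{(PIA)} holds. Conversely, for every $N$ and every odd prime $p<\frac23N$, it fails on some $N$-dimensional quotient singularity with group $\mathbb Z/p\mathbb Z$.
\end{thm}

For complete intersections we obtain the following.

\begin{thm}[$=$ Theorem \ref{thm:main}(1)]\label{thm:B}
In Conjecture \ref{conj}, suppose that $X$ is a subvariety of codimension $c$ defined by $c$ equations in a variety $Y$ with a quotient singularity at $x$. Suppose that every positive-dimensional lc center $W$ of $D$ through $x$ satisfies
\[
\min\{\codim_YW,\ 2\codim_DW\}<p(Y,x).\tag{$*$}
\]
Then \textup{(PIA)} holds. In particular, it holds for all $X$ and $D$ if $p(Y,x)\ge\dim Y$, and also if $p(Y,x)\ge2\dim D-1$.
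\end{thm}

A klt divisor has no lc centers, so Theorem \ref{thm:B} contains the formula of \cite[Corollary 9.1]{NS25}. Example \ref{eg} shows that the strict inequality in $(*)$ cannot be relaxed. We do not know whether the constant $2/3$ of Theorem \ref{thm:A} works for all complete intersections. As an application, we prove lower semi-continuity in families whose special fiber need not be klt (Corollary \ref{cor}).

We explain the method. Write $D=Z/G$. By the theory of Denef and Loeser \cite{DL02}, divisors over $X$ correspond to families of arcs twisted by elements $g\in G$. The argument of \cite{NS22,NS25} succeeds whenever the $g$-twisted arcs in $Z$ are Zariski dense. There the klt assumption supplies such arcs through the theorems on rational connectedness in \cite{GHS03,HM07}. We study the case in which they are not dense, and we let $W$ be a component of their closure.

First, we use multiplier ideals to construct a representation of $\langle g\rangle$ whose dimension is positive and at most the embedding dimension of $Z$ along $W$. The holomorphic Lefschetz formula shows that $g$ has trace zero on it. A vanishing sum of roots of unity has many terms, so $W$ has large codimension. This proves Theorem \ref{thm:B}. A related use of Euler characteristics, for zero-cycles over henselian fields, appears in \cite{ELW15}.

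In the range of Theorem \ref{thm:A}, the twisted arcs can really fail to be dense. We show that the tangent cone of $Z$ along $W$ is then given by an anisotropic form of prime degree over a field of Puiseux series. As in the classical theory of anisotropic forms over local fields, this form defines a norm with distinct weights modulo $\mathbb Z$. Rounding these weights makes the log discrepancy at least $\dim W$, which is an upper bound for $\mld_x(D)$.

Section \ref{s:set} fixes the setting. Section \ref{s:arc} gives the arc space argument in the form we need; its ideas come from \cite{DL02,EMY03,NS22,NS25,NS26c}. Sections \ref{s:lc} and \ref{s:hyp} carry out the two steps above. Section \ref{s:main} proves the main theorems. None of the 2026 preprints cited above is used in the proofs.

\section*{Notation}
We follow \cite{KM98} and \cite{NS25}. A log pair consists of a normal $\mathbb Q$-Gorenstein variety and an $\mathbb R$-ideal $\fa=\prod\fa_i^{\delta_i}$ with $\delta_i>0$. The log discrepancy of a divisor $E$ is $a_E$. An \emph{lc center} is the center of a divisor with log discrepancy zero. We keep the letter $\fa$ for pull-backs and restrictions of $\fa$.

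\section{Log pairs and the local setting}\label{s:set}
The inequality ``$\le$'' in (PIA) always holds \cite[17.2]{92}. If $(D,\fa)$ is lc at $x$, then so is $(X,\fa\cO_X(-D))$ \cite{Kaw07}. We also use the following results.

\begin{thm}\label{thm:EM}
Let $Z$ be a normal local complete intersection of codimension $e$ in a smooth variety $M$, with ideal $I$.
\begin{enumerate}
\item \textup{(\cite[Theorem 8.1]{EM09})} If the factors of $\fa$ do not vanish on $Z$, then $\mld_z(Z,\fa)=\mld_z(M,I^e\fa)$ for every closed point $z\in Z$.
\item \textup{(\cite{EMY03})} The function $z\mapsto\mld_z(M,I^e)$ is lower semi-continuous.
\end{enumerate}
\end{thm}

For an lc pair, the minimal log discrepancy at a general closed point of a subvariety $W$ exceeds the one at its generic point by $\dim W$ \cite[Proposition 2.1]{Amb99}. Hence, if $(M,I^e)$ is lc and $W\subsetneq Z$ is an lc center of it, then $W$ is an lc center of $Z$ and
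\begin{equation}\label{eq:dimW}
\mld_z(Z)\le\dim W\qquad\text{for all closed }z\in W.
\end{equation}

Let $x\in D\subset X\subset Y$ be as in Theorem \ref{thm:B}, without assuming $(*)$. Put $N=\dim Y$, $e=c+1$ and $p=p(Y,x)$. After passing to an \'etale neighborhood, we have the following data; see \cite[Section 7.1 and the proof of Theorem 8.2]{NS25}.
\begin{itemize}
\item $Y=M/G$, where $M$ is smooth and affine, and $G$ fixes the point $o$ over $x$. There is an equivariant \'etale map from $M$ to its tangent space at $o$.
\item There are invariant functions $f_1,\dots,f_e$ such that $f_1,\dots,f_c$ define the preimage $\overline X$ of $X$, and $I=(f_1,\dots,f_e)$ defines the preimage $Z$ of $D$.
\item $\overline X$ and $Z$ are normal varieties on which $G$ acts freely in codimension one.
\end{itemize}
We lift the factors of $\fa$ to invariant ideals on $M$. The quotient maps preserve log discrepancies of divisorial valuations \cite[Proposition 5.20]{KM98}. Thus lc centers of $Z$ map to lc centers of $D$, and $\mld_x(D,\fa)\le\mld_o(Z,\fa)$ in the lc case.

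\emph{In Sections \ref{s:arc}--\ref{s:hyp} we assume that $(D,\fa)$ is lc at $x$.} After shrinking, $(Z,\fa)$ and $(M,I^e\fa)$ are lc.

All resolutions are projective and equivariant. By blowing up the strata in order of dimension, we arrange that two components of the simple normal crossing divisor in the same orbit are disjoint. A component that contains a fixed point of $g$ is then $g$-invariant.

\section{Twisted arcs}\label{s:arc}
Fix $g\in G$ of order $r$ and a primitive $r$-th root of unity $\zeta$. Choose \'etale coordinates $x_1,\dots,x_N$ centered at $o$ with $x_i\circ g=\zeta^{r\theta_i}x_i$ and $0<\theta_i\le1$.

Let $\kappa\supset k$ be an algebraically closed field. An \emph{arc} $P$ is an $N$-tuple of Puiseux series in $t$ over $\kappa$ of positive order, where $\ord t=1$. Functions on $M$ are evaluated at $P$ through their Taylor series at $o$. The order of a vector is the least order of its entries. We call $P$ \emph{twisted} if it lies in
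\[
\Lambda=\bigoplus_i t^{\theta_i}\kappa[[t]].
\]
Twisted arcs are the equivariant morphisms $\operatorname{Spec}\kappa[[t^{1/r}]]\to M$ centered at $o$, where $g$ multiplies $t^{1/r}$ by $\zeta$. The substitution $t\mapsto t^j$ with $j\equiv1\pmod r$ preserves them.

Let $\Sigma_g\subset Z$ be the Zariski closure of the images of all twisted arcs in $Z$, over all $\kappa$. Each component of $\Sigma_g$ is $g$-invariant and contains $o$.

\begin{lem}\label{lem:fix}
Let $E$ be a smooth variety with a $\langle g\rangle$-action and an equivariant morphism to $Z$. If $g$ has a fixed point on $E$ over $o$, then $E$ maps into $\Sigma_g$.
\end{lem}
\begin{proof}
Take semi-invariant coordinates $u_i$ at a closed fixed point over $o$, with exponents $\theta'_i\in(0,1]$. The equivariant arc $u_i=b_it^{\theta'_i}$, with indeterminates $b_i$, is Zariski dense in $E$.
\end{proof}

A $k$-derivation $\partial$ of $\kappa$ acts on Puiseux series coefficientwise and does not decrease orders. The vector $\partial P$ is tangent to every subvariety containing $P$.

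\begin{lem}\label{lem:jac}
Let $(Z',\mathfrak b)$ be either $(Z,\fa)$ or an lc pair with $Z'=M$. Put $n=\dim Z'$, and let $\omega$ generate the canonical sheaf of $Z'$ at $o$. Let $P$ be an arc in $Z'$ such that $\partial_1P,\dots,\partial_nP$ are linearly independent. Then
\[
\ord\omega(\partial_1P,\dots,\partial_nP)-\ord_P\mathfrak b\ge0.
\]
If $Z'=Z$ and $P$ is twisted, then the left side is at least $\mld_x(D,\fa)$.
\end{lem}
\begin{proof}
The arc is Zariski dense in $Z'$, so it lifts to a log resolution of $\mathfrak b$ and $\mathfrak m_o$. Choose coordinates $u_i$ near its center such that the boundary components through the center are $E_i=\{u_i=0\}$ for $i\le l$. Put $w_i=\ord u_i(P)$ for $i\le l$ and $w_i=0$ for $i>l$.

In the twisted case the center is fixed by $g$. We then take the $u_i$ semi-invariant, and for $i>l$ we redefine $w_i\in[0,1)$ to be the exponent of the character of $u_i$.

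In both cases $\ord\partial_j(u_i(P))\ge w_i$. Therefore the left side is at least
\[
\sum_{i\le l}a_{E_i}(Z',\mathfrak b)\,w_i+\sum_{i>l}w_i\ \ge\ 0.
\]
This is the log discrepancy of the monomial valuation with weights $w_i$, which is centered at $o$. In the twisted case, that valuation takes integer values on invariant functions. It therefore restricts to a positive integer multiple of a divisor over $D$ with center $x$.
\end{proof}

By a \emph{cylinder} we mean the set of twisted arcs whose first finitely many coefficients lie in a given irreducible closed subset of the affine space of those coefficients. A cylinder $C$ has a codimension and a generic arc $P_C$, defined over the algebraic closure $\kappa$ of its function field. We set
\[
A(C)=\codim C+\sum_i\theta_i,\qquad a(C)=A(C)-\ord_{P_C}(f_1\cdots f_e\,\fa).
\]
In characteristic zero, derivations give the whole tangent space at a generic point. Hence the vectors $\partial P_C$ form a $\kappa$-subspace $S_C\subset\Lambda$ of codimension $\codim C$.

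\begin{lem}\label{lem:split}
Write $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'$ corresponds to $x_1,\dots,x_\ell$. Suppose that $S_C\cap\Lambda'$ lies in a sublattice of $\Lambda'$ with basis $v_1,\dots,v_\ell$. Then there are derivations $\partial_{\ell+1},\dots,\partial_N$ with
\[
\ord\det(v_1,\dots,v_\ell)+\ord\det\bigl(\partial_ix_j(P_C)\bigr)_{i,j>\ell}\le A(C).
\]
\end{lem}
\begin{proof}
Let $S''$ be the projection of $S_C$ to $\Lambda''$. Then
\[
\codim C=\codim_{\Lambda'}(S_C\cap\Lambda')+\codim_{\Lambda''}S''.
\]
The first term is at least $\ord\det(v_i)-\sum_{i\le\ell}\theta_i$. The $\kappa[[t]]$-module generated by $S''$ has colength at most the second term. By Nakayama's lemma, it has a basis consisting of elements of $S''$.
\end{proof}

\begin{lem}\label{lem:div}
Let $E$ be a divisor over $X$ with center $x$. For some $g\in G$, there is a cylinder $C$ that contains the zero arc and satisfies $a(C)\le a_E(X,\fa\cO_X(-D))$.
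\end{lem}
\begin{proof}
Realize a divisor $\overline E$ above $E$ on a resolution of $\overline X$. Its inertia group is cyclic, say of order $r$. Near a general point of $\overline E$, choose a generator $g$ and coordinates $u_j$ such that $\overline E=\{u_1=0\}$, $u_1\circ g=\zeta u_1$, and the other $u_j$ are invariant. Define a twisted arc $P_0$ in $\overline X$ by
\[
u_1=t^{1/r}\sum_{i\ge0}b_{1i}t^i,\qquad u_j=\sum_{i\ge0}b_{ji}t^i\quad(j\ge2).
\]
Here the $b_{j0}$ with $j\ge2$ are the coordinates of the generic point of $\overline E$, and the other coefficients are indeterminates. Then $\ord_{P_0}=\frac1r\ord_{\overline E}$. The vectors $\partial P_0$ form a lattice, and a generator of $\omega_{\overline X}$ has order $a_E(X)$ on a basis of this lattice.

Number the coordinates so that $\Delta=\det(\partial f_i/\partial x_j)_{i,j\le c}$ does not vanish on $\overline X$. Then $dx_{c+1}\wedge\dots\wedge dx_N/\Delta$ generates $\omega_{\overline X}$. For $m\gg0$, Hensel's lemma gives a unique twisted arc $P$ close to $P_0$ with
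\[
x_j(P)=x_j(P_0)\quad(j>c),\qquad f_j(P)=\sum_{i\ge m}b'_{ji}t^i\quad(j\le c),
\]
where the $b'_{ji}$ are new indeterminates. The orders of $\Delta$, $f_e$ and $\fa$ are unchanged. The vectors $\partial P$ form a sublattice of $\Lambda$ whose determinant has order $a_E(X)+cm$.

Let $C$ be the cylinder given by the closure of a sufficiently long truncation of $P$. Then $A(C)\le a_E(X)+cm$, which gives the required inequality. For $\lambda\in k^\times$, the substitution $t^{1/r}\mapsto\lambda t^{1/r}$ only rescales the indeterminates, so it preserves $C$. Letting $\lambda\to0$ shows that $C$ contains the zero arc.
\end{proof}

\begin{lem}\label{lem:deep}
Let $C$ be a cylinder containing the zero arc, and let $h$ be a function on $M$ that does not vanish on $\Sigma_g$. There is a constant $H$ such that, for all $m\gg0$, some cylinder $C_m$ with generic arc $P$ satisfies
\[
a(C_m)\le a(C),\qquad \ord h(P)\le H,\qquad \ord f_j(P)\ge m\quad(1\le j\le e).
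\]
\end{lem}
\begin{proof}
Take a twisted arc $\gamma$ in $Z$ with $h(\gamma)\ne0$. After substituting $t^j$ for $t$, with $j\equiv1\pmod r$ large, we have $\gamma\in C$. Put $H=\ord h(\gamma)$.

On $C$, the conditions $\ord f_j\ge m$ amount to $\sum_j(m-\ord f_j(P_C))$ equations. Let $C_m$ be a component of their zero set that contains $\gamma$. The assertions follow from Krull's principal ideal theorem and the upper semi-continuity of orders.
\end{proof}

\begin{prop}\label{prop:dense}
If $\Sigma_g=Z$, then $a(C)\ge\mld_x(D,\fa)$ for every cylinder $C$ containing the zero arc.
\end{prop}
\begin{proof}
Number the coordinates so that $\Delta=\det(\partial f_i/\partial x_j)_{i,j\le e}$ does not vanish on $Z$. Let $h$ be the product of $\Delta$ and of one element of each $\fa_i$ not vanishing on $Z$. Take $C_m$ and $P$ from Lemma \ref{lem:deep}, with $m\gg H$, and put $m_j=\ord f_j(P)$.

By Hensel's lemma, there is a twisted arc $P_0$ in $Z$ with $x_j(P_0)=x_j(P)$ for $j>e$ and $\ord(P-P_0)>H$. The orders of $\Delta$ and $\fa$ at $P_0$ and at $P$ agree.

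Every $v=\partial P$ satisfies $df_j(v)=\partial(f_j(P))\in t^{m_j}\kappa[[t]]$. For $\ell=e$, these conditions define a sublattice of $\Lambda'$ whose determinant has order $\sum m_j-\ord\Delta(P)$. Lemma \ref{lem:split} therefore gives derivations with
\[
a(C_m)\ge\ord\det\bigl(\partial_ix_j(P_0)\bigr)_{i,j>e}-\ord\Delta(P_0)-\ord_{P_0}\fa.
\]
The form $dx_{e+1}\wedge\dots\wedge dx_N/\Delta$ generates $\omega_Z$, so Lemma \ref{lem:jac} finishes the proof.
\end{proof}

\section{Twisted arcs and log canonical centers}\label{s:lc}
We use two standard theorems.
\begin{itemize}
\item \emph{Local vanishing} \cite[Section 9.4.A]{Laz04}. Let $\pi$ be a log resolution of finitely many ideals on a smooth variety, with associated divisors $F_j$ and relative canonical divisor $K_\pi$. Then $R^i\pi_*\cO(K_\pi-\lfloor\sum c_jF_j\rfloor)=0$ for $i>0$ and rational $c_j\ge0$.
\item \emph{The Lefschetz formula} \cite{BFQ79}. If an automorphism of finite order of a projective scheme has no fixed point, then the alternating sum of its traces on the cohomology of an equivariant coherent sheaf is zero.
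\end{itemize}

\begin{thm}\label{thm:center}
Suppose that $\Sigma_g\ne Z$, and let $W$ be a component of $\Sigma_g$. Then $W$ is an lc center of $(M,I^e)$ and of $Z$, and
\[
p\le\min\{\codim_MW,\ 2\codim_ZW\}.
\]
\end{thm}
\begin{proof}
Let $b$ be the embedding dimension of the local ring of $Z$ at the generic point of $W$. Clearly $b\le\codim_MW$.

At this point, choose regular parameters of $M$ of which $\codim_MW-b$ lie in $I$. Give these weight $2$ and the others weight $1$. Then $I$ has weighted order at least $2$. Since $(M,I^e)$ is lc, we get $2\codim_MW-b\ge2e$, that is, $b\le2\codim_ZW$. It remains to prove that $W$ is an lc center of $(M,I^e)$ and that $b\ge p$.

\smallskip
\emph{Step 1: a curve in $W$.}
Twisted arcs are dense in $W$. Hence a resolution of $W$ has a fixed point over $o$. In semi-invariant coordinates there, take a general monomial curve, as in the proof of Lemma \ref{lem:fix}.

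This gives a smooth affine curve $T$ with a $\langle g\rangle$-action and an equivariant morphism $\varphi:T\to W$. It carries an \'etale coordinate $s$ with $s\circ g=\zeta s$, which has a single zero $0\in T$, and $\varphi(0)=o$. We may assume that $\varphi$ sends the generic point of $T$ outside the following sets:
\begin{itemize}
\item the other components of $\Sigma_g$;
\item the lc centers of $(M,I^e)$ that do not contain $W$;
\item the locus where $I_W/I$ needs more than $b$ generators.
\end{itemize}

Let $T'\subset M\times T$ be the graph of $\varphi$, with generic point $\eta$ and ideal $\mathfrak c$. Take a log resolution $\pi$ of the ideals $I$, $I_{\Sigma_g}$, $\mathfrak c$ and $(s)$ on $M\times T$. Let $F_0,F_1,F_2,F_3$ be the respective divisors, so that $F_0\ge F_1\ge F_2$. After shrinking $T$, every component of $F_2$ not in $F_3$ dominates $T'$. Let $S_1$ be the reduced sum of the components of $F_0$ that are not components of $F_1+F_3$.

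\smallskip
\emph{Step 2: the first jump.}
Fix a rational $\lambda>0$ with $\lfloor\lambda F_1\rfloor=0$. For $\mu\ge0$, define an ideal of $\cO_{M\times T,\eta}$ by
\[
\cJ_\mu=\Bigl(\pi_*\cO\bigl(K_\pi-\lfloor eF_0+\lambda F_1+\mu F_2\rfloor+S_1\bigr)\Bigr)_\eta.
\]
The coefficients of $eF_0-K_\pi$ are at most $1$, with equality exactly at the lc places of $I^e$. By the choice of $\varphi$, it follows that $\cJ_0$ is generated by $I_W$ if $W$ is an lc center, and is the unit ideal otherwise. In both cases $\cJ_0\supsetneq I$.

For $\mu$ large, $\cJ_\mu$ lies in any given power of $\mathfrak c$. By Krull's intersection theorem, there is a least $\mu>0$ with $\cJ_\mu+I\ne\cJ_0$. It is rational, and we fix it. Next choose a rational $\nu>0$ such that
\[
\Theta=eF_0+\lambda F_1+\mu F_2+\nu F_3
\]
has non-integral coefficients along all components of $F_3$. The components of $\Theta$ with integral coefficient are then those of $S_1$, together with certain components of $F_2$ that dominate $T'$. Let $S_2$ be the reduced sum of the latter, and put
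\[
L=K_\pi-\lfloor\Theta\rfloor+S_1+S_2.
\]

Replace the pair $(e,\mu)$ in $\Theta$ by
\[
(e-\epsilon,\mu-\epsilon),\qquad(e,\mu-\epsilon),\qquad(e-\epsilon^2,\mu+\epsilon),\qquad(e,\mu),
\]
where $\epsilon>0$ is small. Then $K_\pi-\lfloor\Theta\rfloor$ becomes $L$, $L-S_1$, $L-S_2$ and $L-S_1-S_2$, respectively. So local vanishing applies to all four divisors. The Koszul resolution of $S=S_1\cap S_2$ now gives $R^i\pi_*\cO_S(L)=0$ for $i>0$, and
\[
\cQ:=\pi_*\cO_S(L)=\pi_*\cO(L)\big/\bigl(\pi_*\cO(L-S_1)+\pi_*\cO(L-S_2)\bigr).
\]
The scheme $S$ is reduced and maps into $T'$. Thus $\cQ$ is a coherent sheaf on $T'\simeq T$.

The stalks at $\eta$ of $\pi_*\cO(L)$ and $\pi_*\cO(L-S_2)$ are $\cJ_{\mu-\epsilon}$ and $\cJ_\mu$. A section of $\pi_*\cO(L)$ lies in $\pi_*\cO(L-S_1)$ exactly when it vanishes on the centers of the lc places in $S_1$. These centers lie in $Z\times T$, and one of them is $Z\times T$ itself. Hence $\pi_*\cO(L-S_1)=\pi_*\cO(L)\cap I$, and
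\[
\cQ_\eta\simeq\cJ_0/(\cJ_\mu+I)\ne0.
\]
Let $\rho\ge1$ be the rank of $\cQ$. Then $\rho\le b$ if $W$ is an lc center, and $\rho=1$ otherwise.

\smallskip
\emph{Step 3: the trace.}
The divisor $S_1+S_2+F_3$ has simple normal crossing support, and $S_1+S_2$ has no component in $F_3$. So $s$ is a non-zero divisor on $\cO_S$. On the projective scheme $S_0=S\cap\{s=0\}$, the sheaf $\cO_{S_0}(L)$ therefore has no higher cohomology. Its space of sections is $\cQ/s\cQ$, which has dimension $\rho$. All these objects are $g$-equivariant.

Suppose that $g$ has a fixed point on $S_0$. This point lies over $(o,0)$ and belongs to a component $E$ of $S_1$, which is then $g$-invariant. By Lemma \ref{lem:fix}, $E$ maps into $\Sigma_g$. Thus $E$ is a component of $F_1$, a contradiction.

By the Lefschetz formula, the eigenvalues $\xi_1,\dots,\xi_\rho$ of $g$ on $\cQ/s\cQ$ sum to zero. They are $r$-th roots of unity. The integers $1,\dots,p-1$ are prime to $r$, so Galois conjugation gives $\sum_i\xi_i^j=0$ for $1\le j<p$. If $\rho<p$, Newton's identities would give $\xi_1\cdots\xi_\rho=0$. Hence $\rho\ge p\ge2$. This shows that $W$ is an lc center and that $b\ge p$.
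\end{proof}

\section{Hypersurfaces}\label{s:hyp}
In this section we assume that
\[
X=Y,\qquad N\le\tfrac32p,\qquad\Sigma_g\ne Z.
\]
We write $f=f_1$. Fix a component $W$ of $\Sigma_g$. Let $b=\codim_MW$, and let $q$ be the multiplicity of $f$ along $W$. Since $(M,f)$ is lc, we have $q\le b<2p$. By Theorem \ref{thm:center}, $W$ is an lc center of $(M,f)$. In particular $b\ge2$, and no factor of $\fa$ vanishes on $W$.

For a given $\kappa$, put
\[
K=\kappa((t)),\qquad K'=\bigcup_{\gcd(j,r)=1}\kappa((t^{1/j})),\qquad V=\bigoplus_it^{\theta_i}K'.
\]
The field $K'$ is henselian, and its value group is dense in $\mathbb R$. By Puiseux's theorem, every prime factor of the degree of a finite extension of $K'$ divides $r$. Thus a non-trivial finite extension has degree at least $p$.

An arc in $V$ becomes twisted after a substitution $t\mapsto t^j$ with $j\equiv1\pmod r$. Hence every zero of $f$ in $V$ of positive order lies in $\Sigma_g$. Since $f$ is invariant, it takes values in $K'$ on these arcs.

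\subsection{The tangent cone}

\begin{lem}\label{lem:cone}
The number $q$ is a prime divisor of $r$. After renumbering the coordinates, there are an integer $\ell\ge2q-b$ and differential monomials $\mathcal D_1,\dots,\mathcal D_\ell$ of order $q-1$ in $\partial/\partial x_1,\dots,\partial/\partial x_\ell$ such that
\[
\Delta=\det\bigl(\partial(\mathcal D_if)/\partial x_j\bigr)_{i,j\le\ell}
\]
does not vanish on $W$.
\end{lem}
\begin{proof}
Number the coordinates so that $(x_{b+1},\dots,x_N)$ is generically \'etale on $W$. The general fibers of this projection of $(M,f)$ are lc. Let $U\subset V$ be spanned by the first $b$ coordinate directions. Choose a twisted arc $Q$ in $W$ outside a suitable proper closed subset of $W$. Then the power series $u\mapsto f(Q+u)$ on $U$ has the following properties:
\begin{itemize}
\item it has multiplicity $q$ and defines an lc pair at $u=0$;
\item $u=0$ is an isolated zero in $U$ for the $t$-adic topology.
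\end{itemize}
Let $\Phi$ be its initial form. For independent $v,v'\in U$ with $\Phi(v)\ne0$, put
\[
\phi(y,z)=f(Q+yv+zv').
\]
For $z\in K'^\times$ of large order, $\phi(\cdot,z)$ has exactly $q$ zeros near $0$, and none of them lies in $K'$. Each Galois orbit has at least $p$ elements, and $q<2p$. So these zeros form a single orbit. Its size $q$ is less than $2p$ and has only prime factors dividing $r$. Hence $q$ is a prime divisor of $r$.

Let $U_0=\{u\in U\mid\partial_u\Phi=0\}$, and let $\ell$ be its codimension in $U$. After renumbering, the span $U_1$ of the first $\ell$ coordinate directions is complementary to $U_0$. The map $u\mapsto\partial_u(\Phi|_{U_1})$ is injective on $U_1$. This gives the required $\Delta$.

Give $U_1$ weight $2$ and $U_0$ weight $1$. We claim that $f(Q+u)$ has weighted order at least $2q$. Log canonicity then gives $2\ell+(b-\ell)\ge2q$, as required.

Suppose the claim fails. For general $v\in U_1$ and $v'\in U_0$, the series $\phi$ has initial form $\alpha y^q$ with $\alpha\ne0$, and it contains a monomial $y^iz^j$ with $2i+j<2q$. For every $z$ of large order, its $q$ small zeros are conjugate and so have equal order. Therefore the Newton polygon of $\phi$ is a single segment, joining $y^q$ to some $z^n$. We have $q<n<2q$, so $n$ is prime to $q$. Thus
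\[
\tau^{-qn}\phi(\tau^ny,\tau^qz)=\alpha y^q+\beta z^n+O(\tau),\qquad\beta\ne0.
\]
As $\gcd(n,q)=1$, the binomial has a zero in $(K'^\times)^2$, and this zero is simple. For $\tau\in K'^\times$ of large order, Hensel's lemma lifts it to a zero of $\phi$. This contradicts the fact that $u=0$ is isolated.
\end{proof}

\subsection{A norm in the normal directions}
Let $h$ be the product of the following functions, none of which vanishes on $W$: the determinant $\Delta$, one element of each $\fa_i$, and a function $h_0$ vanishing on the other components of $\Sigma_g$. Fix a positive integer $H$, put $B=q(H+q)$, and fix an integer $R>q(2H+2q+1)$.

Let $P$ be a twisted arc, over any $\kappa$, with
\begin{equation}\label{eq:P}
f(P)\ne0,\qquad\ord h(P)\le H,\qquad\ord_PI_W\ge(2q+1)R.
\end{equation}
Let $V'\subset V$ be spanned by the first $\ell$ coordinate directions. Let $F$ be the part of degree $q$ of the Taylor series $v\mapsto f(P+v)$ on $V'$.

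\begin{lem}\label{lem:norm}
\begin{enumerate}
\item For $0\ne v\in V'$, we have $q\ord v\le\ord F(v)\le q\ord v+B$.
\item For $u,v\in V'$ of order at least $2R$, we have
\[
\min\{\ord f(P+u),\ord f(P+u+v)\}=\min\{\ord f(P+u),\ord F(v)\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The derivatives of $f$ of order less than $q$ lie in $I_W$. So for $u,v\in V'$ of order at least $R$, we have a congruence of power series in $y$:
\begin{equation}\label{eq:cong}
\phi(y):=f(P+u+yv)\equiv F(u+yv)\pmod{t^{(q+1)R}}.
\end{equation}
Suppose that $\phi$ has exactly $q$ zeros with $\ord y\ge0$. We claim that they all have the same order. A zero in $K'$ gives a point of $\Sigma_g$ at which $h_0\ne0$, hence a point of $W$. Such a zero has multiplicity $q$. If there is no zero in $K'$, then the zeros form one Galois orbit, because $q<2p$. This proves the claim.

(1) The first inequality is clear. We prove the second for a vector $u\ne0$. Put $E=H+q+1$, and scale $u$ so that $R+E\le\ord u<R+E+1$. Since $\ord\Delta(P)\le H$, the form $F$ has a coefficient of order at most $H$. By Cramer's rule, $\partial_uF$ has a coefficient of order at most $\ord u+H$.

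Choose $v$ with entries of order in $[R,R+1)$ and with general leading coefficients. Write $F(u+yv)=\sum b_jy^j$. Then
\[
qR\le\ord b_q\le qR+H+q,\qquad\ord b_j\ge qR+E\quad(j<q),
\]
and $\ord b_{q-1}\le qR+E+H+q$. By \eqref{eq:cong}, $\phi$ has exactly $q$ zeros in the unit disc. They have equal order, so the Newton polygon gives
\[
\ord\phi(0)\le q\ord b_{q-1}-(q-1)\ord b_q\le q(R+E)+B<(q+1)R.
\]
Hence $\ord F(u)=\ord\phi(0)\le q\ord u+B$.

(2) We may assume $v\ne0$. Write $v=\lambda v_0$ with $\lambda\in K'$ and $R\le\ord v_0<R+1$. By (1) and \eqref{eq:cong}, the series $f(P+u+yv_0)$ has exactly $q$ zeros $y_1,\dots,y_q$ in the unit disc. They have a common order $\rho\le\infty$. By Weierstrass preparation, on the unit disc
\[
\ord f(P+u+yv_0)=\ord F(v_0)+\sum_i\ord(y-y_i).
\]
If $\ord\lambda<\rho$, both sides of (2) equal $\ord F(v)$. Otherwise both equal $\ord f(P+u)$.
\end{proof}

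Put $m=\ord f(P)$. Since $f\in I_W$, we have $m\ge(2q+1)R$. By Lemma \ref{lem:norm}(1), the inequality $\ord F(v)\ge m$ implies $\ord v\ge2R$.

\begin{lem}\label{lem:basis}
There are $v_1,\dots,v_\ell\in V'$ and numbers $\rho_1,\dots,\rho_\ell\in\frac1q\mathbb Z$, pairwise distinct modulo $\mathbb Z$, with the following properties.
\begin{enumerate}
\item The set $\{v\in\Lambda'\mid\ord F(v)\ge m\}$ is a lattice with basis $t^{\lceil\rho_i\rceil}v_i$.
\item For indeterminates $c_i$, the arc $P'=P+\sum c_it^{\rho_i}v_i$ satisfies $\ord f(P')\ge m$ and $\ord_{P'}\fa=\ord_P\fa$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\ord F(u)\ge m$ and $\ord F(v)\ge m$. Three applications of Lemma \ref{lem:norm}(2) give, in turn,
\[
\ord f(P+u)\ge m,\qquad\ord f(P+u+v)\ge m,\qquad\ord F(u+v)\ge m.
\]
We may scale by $K'^\times$, whose value group is dense. Therefore $\nu=\frac1q\ord F$ satisfies $\nu(u+v)\ge\min\{\nu(u),\nu(v)\}$ on all of $V'$.

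On the $K$-vector space $\Lambda'[t^{-1}]$, the function $\nu$ takes values in $\frac1q\mathbb Z\cup\{\infty\}$. Its level sets $\{\nu\ge\lambda\}$ are lattices, by Lemma \ref{lem:norm}(1). Each quotient $\{\nu\ge\lambda\}/\{\nu>\lambda\}$ has dimension at most one over $\kappa$. Indeed, if $\nu(u)=\nu(v)=\lambda$, then the reduction of $t^{-q\lambda}F(u+yv)$ is a polynomial of degree $q$ in $y$. It has a root in $\kappa$, so $u$ and $v$ are dependent in the quotient.

A lattice modulo $t$ has dimension $\ell$. Hence there are $\ell$ vectors $v_i\in\Lambda'[t^{-1}]$ whose values $\nu(v_i)$ are distinct modulo $\mathbb Z$. For $y_i\in K$ we then have $\nu(\sum y_iv_i)=\min_i(\ord y_i+\nu(v_i))$. This proves (1), with $\rho_i=m/q-\nu(v_i)$.

Write $f(P+\sum y_iv_i)=\sum a_Jy^J$. By Lemma \ref{lem:norm}(2), this has order at least $m$ whenever $y_i\in K'$ and $\ord y_i\ge\rho_i$. Taking general leading coefficients, we obtain $\ord a_J+\sum_iJ_i\rho'_i\ge m$ for all $\rho'_i\ge\rho_i$ in the value group of $K'$. By density, the same holds for $\rho'_i=\rho_i$. Thus $\ord f(P')\ge m$. Finally $\ord(P'-P)\ge2R>H$, so the order of $\fa$ is unchanged.
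\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:hyp}
Every cylinder $C$ containing the zero arc satisfies $a(C)\ge\dim W$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:deep} to $h$. This fixes $H$, and we may replace $C$ by a cylinder whose generic arc $P$ has $\ord h(P)\le H$ and $m=\ord f(P)$ as large as we wish.

We check \eqref{eq:P}. Lift $P$ to a log resolution of $f$ and $I_{\Sigma_g}$. Its center is a fixed point over $o$. By Lemma \ref{lem:fix}, every component of $\operatorname{div}f$ through the center maps into $\Sigma_g$. Hence $m\le C_0\ord_PI_{\Sigma_g}$, for a constant $C_0$ depending only on the resolution. Since $h_0I_W\subset I_{\Sigma_g}$, we get $\ord_PI_W\ge m/C_0-H$. So \eqref{eq:P} holds for large $m$.

Next we show that every $v=\partial P\in S_C\cap\Lambda'$ satisfies $\ord F(v)\ge m$. As $\mathcal D_if\in I_W$, we have
\[
\ord d(\mathcal D_if)(v)=\ord\partial\bigl(\mathcal D_if(P)\bigr)\ge(2q+1)R.
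\]
Cramer's rule gives $\ord v\ge2R$. Thus $\partial$ kills all coefficients of $P$ of order less than $2R$, and all coefficients of $x_j(P)$ for $j>\ell$.

Apply the field embedding $\exp(\epsilon\partial):\kappa\to\kappa((\epsilon))$ to the coefficients of $P$. We obtain a twisted arc $P_\epsilon$ with $\ord f(P_\epsilon)=m$. The difference $P_\epsilon-P$ lies in $V'$ and has order at least $2R$. By Lemma \ref{lem:norm}(2), applied over an algebraic closure of $\kappa((\epsilon))$, we have $\ord F(P_\epsilon-P)\ge m$. Dividing by $\epsilon^q$ and setting $\epsilon=0$ gives $\ord F(v)\ge m$.

By Lemmas \ref{lem:split} and \ref{lem:basis}(1), there are derivations $\partial_{\ell+1},\dots,\partial_N$ with
\[
\ord\det(v_i)+\sum_i\lceil\rho_i\rceil+\ord\det\bigl(\partial_ix_j(P)\bigr)_{i,j>\ell}\le A(C).
\]
Extend them so that they kill the indeterminates $c_i$ of Lemma \ref{lem:basis}(2), and put $\partial_i=\partial/\partial c_i$ for $i\le\ell$. The matrix $(\partial_ix_j(P'))$ is block triangular. Applying Lemma \ref{lem:jac} to the lc pair $(M,f\fa)$ and the arc $P'$, we get
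\[
\ord\det(v_i)+\sum_i\rho_i+\ord\det\bigl(\partial_ix_j(P)\bigr)_{i,j>\ell}\ge m+\ord_P\fa.
\]
Subtract the two inequalities. Since the $\rho_i\in\frac1q\mathbb Z$ are distinct modulo $\mathbb Z$, we find
\[
a(C)\ge\sum_i\bigl(\lceil\rho_i\rceil-\rho_i\bigr)\ge\frac{0+1+\dots+(\ell-1)}q=\frac{\ell(\ell-1)}{2q}.
\]

Write $b=q+i$ with $i\ge0$. By Lemma \ref{lem:cone}, $\ell\ge q-i\ge1$, and so
\[
a(C)\ge\frac{(q-i)(q-i-1)}{2q}\ge\frac{q-1}2-i.
\]
If $q$ is odd, then $N\le\frac32p\le\frac32q$ gives $N\le(3q-1)/2$. Hence $\dim W=N-q-i\le(q-1)/2-i$. If $q=2$, then $N\le3$. As $Z$ is normal and singular along $W$, we have $\dim W=0$. In both cases $a(C)\ge\dim W$.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

\begin{thm}\label{thm:main}
Let $Y$ have a quotient singularity at a closed point $x$. Let $X\ni x$ be a normal subvariety of codimension $c$ defined by $c$ equations at $x$. Let $D\ni x$ be a normal prime divisor on $X$ that is Cartier at $x$. Suppose that one of the following holds.
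\begin{enumerate}
\item Every positive-dimensional lc center $W$ of $D$ through $x$ satisfies $(*)$.
\item $X=Y$ and $p(Y,x)\ge\frac23\dim Y$.
\end{enumerate}
Then \textup{(PIA)} holds for every $\mathbb R$-ideal $\fa$ on $X$ whose cosupport does not contain $D$.
\end{thm}
\begin{proof}
The inequality ``$\le$'' always holds. So we may assume that $(D,\fa)$ is lc at $x$ and use the setting of Section \ref{s:set}. Let $E$ be a divisor over $X$ with center $x$, and put $\alpha=a_E(X,\fa\cO_X(-D))$. Then $\alpha\ge0$, and we must show that $\mld_x(D,\fa)\le\alpha$.

Take $g$ and $C$ as in Lemma \ref{lem:div}. If $\Sigma_g=Z$, then Proposition \ref{prop:dense} gives $\mld_x(D,\fa)\le a(C)\le\alpha$.

Otherwise let $W$ be a component of $\Sigma_g$. By Theorem \ref{thm:center} and \eqref{eq:dimW},
\[
\mld_x(D,\fa)\le\mld_o(Z)\le\dim W.
\]
In case (1), the image of $W$ is an lc center of $D$ through $x$ that violates $(*)$, by Theorem \ref{thm:center}. Hence $\dim W=0\le\alpha$. In case (2), Proposition \ref{prop:hyp} gives $\dim W\le a(C)\le\alpha$.
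\end{proof}

A positive-dimensional $W$ has $\codim_YW\le\dim Y-1$ and $\codim_DW\le\dim D-1$. This gives the last assertion of Theorem \ref{thm:B}.

\begin{cor}\label{cor}
Let $X\to T$ be a flat morphism with normal fibers from a klt variety to a smooth curve, and let $\sigma$ be a section. Let $\fa$ be an $\mathbb R$-ideal whose cosupport contains no component of a fiber. Suppose that $X$, the fiber $D=X_0$ and the point $x=\sigma(0)$ satisfy the hypotheses of Theorem \ref{thm:main}. Then
\[
\mld_{\sigma(0)}(X_0,\fa)\le\mld_{\sigma(t)}(X_t,\fa)
\]
for all closed points $t$ near $0$.
\end{cor}
\begin{proof}
Every divisor with center $x$ has order at least one along $X_0$. By Theorem \ref{thm:main},
\[
\mld_x(X_0,\fa)=\mld_x(X,\fa\cO_X(-X_0))\le\mld_x(X,\fa)-1.
\]
Minimal log discrepancies are lower semi-continuous on $X$ near $x$ \cite[Theorem 9.2]{NS25}. So the right side is at most $\mld_{\sigma(t)}(X,\fa)-1$ for $t$ near $0$. For general $t$, this equals $\mld_{\sigma(t)}(X_t,\fa)$, as one sees by restricting a log resolution to $X_t$.
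\end{proof}

The following example is modelled on the counterexample of \cite{NS26b}. It completes the proof of Theorem \ref{thm:A}.

\begin{eg}\label{eg}
Let $p$ be an odd prime and $n\ge1$. Put $N=p+n$. Let $G=\mathbb Z/p\mathbb Z$ act on $\mathbb A^N$, with coordinates $x_0,\dots,x_{p-1},u_1,\dots,u_n$, by the weights
\[
\tfrac1p(0,1,\dots,p-1,\ 1,\dots,1).
\]
Put $X=\mathbb A^N/G$, $Z=\{x_0^p+\dots+x_{p-1}^p=0\}$ and $D=Z/G$. Let $x$ be the image of the origin. Then $D$ is a normal Cartier prime divisor.

The monomial valuation with weights $\frac1p(p,1,2,\dots,p-1,1,\dots,1)$ takes integer values on $X$, and it has order one on the equation of $D$. Hence
\[
\mld_x(X,\cO_X(-D))\le\frac{p-1}2+\frac np.
\]

Let $\widetilde Z$ be the blow-up of $Z$ along $W=\{x_0=\dots=x_{p-1}=0\}$, with exceptional divisor $E$. The pair $(\widetilde Z,E)$ is log smooth and crepant over $Z$. It maps equivariantly to the Fermat hypersurface in $\mathbb P^{p-1}$. The fixed points of $G$ in $\mathbb P^{p-1}$ are the coordinate points, so $G$ acts freely on $\widetilde Z$. The fiber over the origin is smooth and has codimension $n$ in $E$. Therefore $\mld_x(D)=n$.

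It follows that (PIA) fails as soon as $n>p/2$, that is, $p<\frac23N$. The lc center $W$ has codimension exactly $p$ in $\mathbb A^N$, so the inequality in $(*)$ must be strict. For $n<p/2$, condition $(*)$ still fails, but (PIA) holds for every $\fa$ by Theorem \ref{thm:A}.
\end{eg}

\begin{thebibliography}{EMY03}
\bibitem[Amb99]{Amb99} F. Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. 6 (1999), 573--580.
\bibitem[BFQ79]{BFQ79} P. Baum, W. Fulton, G. Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math. 143 (1979), 193--211.
\bibitem[DL02]{DL02} J. Denef, F. Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. 131 (2002), 267--290.
\bibitem[EM04]{EM04} L. Ein, M. Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004), 1355--1365.
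\bibitem[EM09]{EM09} L. Ein, M. Musta\c t\u a, \emph{Jet schemes and singularities}, Proc. Sympos. Pure Math. 80, Part 2 (2009), 505--546.
\bibitem[EMY03]{EMY03} L. Ein, M. Musta\c t\u a, T. Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. 153 (2003), 519--535.
\bibitem[ELW15]{ELW15} H. Esnault, M. Levine, O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.
\bibitem[GNS26]{GNS26} Y. Gongyo, Y. Nakamura, K. Shibata, \emph{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.
\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.
\bibitem[HM07]{HM07} C. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007), 119--136.
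\bibitem[Kaw07]{Kaw07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007), 129--133.
\bibitem[K+92]{92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).
\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Lan26]{Lan26} A. Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.
\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Liu26]{Liu26} J. Liu, \emph{Lower semicontinuity of minimal log discrepancies}, preprint, 2026, as cited in \cite{GNS26}.
\bibitem[NS22]{NS22} Y. Nakamura, K. Shibata, \emph{Inversion of adjunction for quotient singularities}, Algebr. Geom. 9 (2022), 214--251.
\bibitem[NS25]{NS25} Y. Nakamura, K. Shibata, \emph{Inversion of adjunction for quotient singularities II: non-linear actions}, Algebr. Geom. 12 (2025), 443--496.
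\bibitem[NS26a]{NS26a} Y. Nakamura, K. Shibata, \emph{Inversion of adjunction for quotient singularities III: semi-invariant case}, J. Lond. Math. Soc. 113 (2026), e70545.
\bibitem[NS26b]{NS26b} Y. Nakamura, K. Shibata, \emph{A counterexample to the PIA conjecture for minimal log discrepancies}, Duke Math. J. 175 (2026), 1715--1736.
\bibitem[NS26c]{NS26c} Y. Nakamura, K. Shibata, \emph{A characterization of virtually free actions via arc spaces and its application to the lower semi-continuity conjecture}, arXiv:2606.24592.
\bibitem[NS26d]{NS26d} Y. Nakamura, K. Shibata, \emph{Precise inversion of adjunction in dimension four}, arXiv:2611.38971.
\end{thebibliography}
\end{document}
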